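\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sch}{\mathscr S}
\newcommand{\nr}{\operatorname{nrd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{The basis problem for ternary theta series of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
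We solve the basis problem in weight $3/2$ for every level and every
quadratic character. The theta series of the positive definite ternary
quadratic forms of level dividing $N$ span the sum of three spaces of
level $N$: the Eisenstein series with Hecke eigenvalues $p+1$, all unary
theta series, and the cusp forms whose Shimura lifts have nonzero central
$L$-value. There is no restriction at $2$ or on the square factors of
$N$. We determine which rational equivalence classes produce each piece,
compute the dimension of the span of the genus averages, and decide when
these exhaust the Eisenstein space. We also determine the linear relations
among ternary theta series. Up to dissections of lattices and relations
among spinor genus averages, they correspond exactly to newforms of even
analytic rank at least two.
\end{abstract}

\keywords{ternary quadratic forms, basis problem, quaternion algebras,
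Siegel--Weil formula, Shimura correspondence}
\subjclass[2020]{11E20, 11F27, 11F37, 11R52}
\maketitle

\section{Introduction}\label{sec:intro}

The representation numbers of a positive definite ternary quadratic form
are the Fourier coefficients of a modular form of weight $3/2$. This fact
explains Gauss's formula for sums of three squares, and it connects
ternary forms with class numbers, quaternion orders and central values of
$L$-functions.

Let $f$ be such a form, with integer coefficients and not necessarily
primitive, and let $M_f$ be its Hessian matrix. As in Lehman~\cite{Leh92},
the discriminant of $f$ is $d_f=\det(M_f)/2$, and its level $N_f$ is the
least positive integer for which $N_fM_f^{-1}$ is even integral. If $d$ is
the squarefree part of $d_f$ and $\chi_d=\left(\frac{4d}{\cdot}\right)$,
then
\[
 \theta_f(z)=\sum_{n\geq0}R_f(n)q^n\in M_{3/2}(N_f,\chi_d),
 \qquad q=e^{2\pi iz}.
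\]
By Siegel's theorem, the weighted average of $\theta_f$ over a genus is an
Eisenstein series. Luo, Wang and Zhou~\cite{LWZ26} recently expressed
these averages by generalized Hurwitz class numbers for the extremal
genera in Lehman's classification, allowing arbitrary prime powers in the
level. For the $255$ one-class genera among them this determines
$\theta_f$ itself. In general the series in a genus differ from their
average by cusp forms, and two classical questions arise. Which modular
forms of level $N$ are linear combinations of theta series of forms of
level dividing $N$? Which linear relations hold among these series?

The first question is the \emph{basis problem}. For an even number of
variables it was studied by Eichler~\cite{Eic73},
Waldspurger~\cite{Wal79} and Hijikata--Pizer--Shemanske~\cite{HPS89}, and
in weight $1/2$ it was solved by Serre and Stark~\cite{SS77}. In three
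variables there is a global obstruction. Gross~\cite{Gro87} showed that,
for a newform $F$ of weight $2$ and prime level, the ternary theta series
attached to maximal quaternion orders produce a form corresponding to $F$
exactly when $L(F,1)\neq0$. B\"ocherer and
Schulze-Pillot~\cite{BS90,BS94} extended this to squarefree level. For
level $p^2$ the natural construction can vanish for local reasons, and
Pacetti and Tornar\'ia~\cite{PT07} found other lattices to replace it.
Lehman~\cite{Leh92,Leh97} computed many further cases.

Waldspurger's adelic theory~\cite{Wal80,Wal91} applies to all conductors.
However, it produces theta series with congruence conditions, whose level
is not controlled. This gap between the adelic and the classical problem
is discussed in \cite{BFS99,SP98}. In this paper we close it for ternary
forms, and we treat the whole space $M_{3/2}(N,\chi_d)$.

Throughout, $d$ is a positive squarefree integer and $N$ is a multiple of
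$4d$. Thus $\chi_d$ runs over all even characters modulo $N$ of order at
most two. Put
\[
 \mathcal Q(N,d)=\{f: N_f\mid N,\ d_f\in d\,\Q^{\times2}\},\qquad
 \Theta(N,d)=\operatorname{span}_{\mathbb C}\{\theta_f:f\in\mathcal Q(N,d)\}.
\]
The letter $F$ always denotes a newform of weight $2$ with trivial
character. We write $N_F$ for its level, $a_p(F)$ for its Hecke
eigenvalues, and $w_p(F)$ for its Atkin--Lehner signs, with $w_p(F)=1$ if
$p\nmid N_F$. Its root number is $-\prod_pw_p(F)$. There is a standard
decomposition
\begin{equation}\label{eq:decomp}
 M_{3/2}(N,\chi_d)=E(N,d)\oplus\bigoplus_tU_t(N,d)\oplus\bigoplus_FS_F(N,d).
\end{equation}
Here $E(N,d)$ is the Eisenstein space, that is, the orthogonal complement
of the cusp forms. For squarefree $t>0$, the space $U_t(N,d)$ consists of
the unary theta series $\sum_{n\geq1}\alpha(n)nq^{tn^2}$, with $\alpha$
odd and periodic, that lie in $M_{3/2}(N,\chi_d)$. The space $S_F(N,d)$
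consists of the cusp forms on which $T(p^2)$ acts by $a_p(F)$ for almost
all $p$. We also put
\[
 E^0(N,d)=\{g\in E(N,d):T(p^2)g=(p+1)g\text{ for all }p\nmid N\}.
\]
Our first main result solves the basis problem.

\begin{theorem}\label{the:span}
For all $N$ and $d$,
\[
 \Theta(N,d)=E^0(N,d)\oplus\bigoplus_tU_t(N,d)
 \oplus\bigoplus_{L(F,1)\neq0}S_F(N,d).
\]
\end{theorem}

We can also say which forms are needed for each piece. The rational
equivalence class of $f\in\mathcal Q(N,d)$ is determined by the set
$\Sigma$ of primes at which $f$ is anisotropic, and $|\Sigma|$ is odd. Let
$\Theta_\Sigma(N,d)$ be the span of the theta series of these forms, and
let $E_\Sigma(N,d)$ be the span of their genus averages. Define
\[
 \Sigma_t=\{p:(-1,-td)_p=-1\},\qquad \Sigma_F=\{p:w_p(F)=-1\}.
\]

\begin{theorem}\label{the:Sigma}
For every finite set $\Sigma$ of primes of odd cardinality,
\[
 \Theta_\Sigma(N,d)=E_\Sigma(N,d)\oplus\bigoplus_{\Sigma_t=\Sigma}U_t(N,d)
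 \oplus\bigoplus_{\substack{\Sigma_F=\Sigma\\ L(F,1)\neq0}}S_F(N,d).
\]
\end{theorem}

\begin{remark}
The condition $L(F,1)\neq0$ enters through Waldspurger's theorems, which
we quote in Theorem~\ref{the:Wald}. What is proved here is that for cusp
forms there is no other obstruction at any level. Neither congruence
conditions nor forms of higher level are ever needed.
\end{remark}

Our next result describes the span of the genus averages. Explicit
Eisenstein series of weight $3/2$ were constructed by Pei~\cite{Pei82},
and the class number series of \cite{LWZ26} are particular elements of
this span. For a prime $p\mid N$ with $n=v_p(N)$, put
\begin{equation}\label{eq:AB}
 A_p=\begin{cases}
 2n,&\text{if }p\neq2,\\
 n,&\text{if }p=2,\ n\in\{2,3\},\\
 6-2v_2(d),&\text{if }p=2,\ n=4,\\
 4n-12,&\text{if }p=2,\ n\geq5,
 \end{cases}
 \qquad
 B_p=1+\left\lfloor\frac{n-v_p(4d)}2\right\rfloor.
\end{equation}
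For $p\nmid N$ put $A_p=B_p=1$.

\begin{theorem}\label{the:Eis}
We have $E^0(N,d)=\sum_\Sigma E_\Sigma(N,d)=\sum_{p\mid N}E_{\{p\}}(N,d)$,
and
\[
 \dim E^0(N,d)=\prod_pA_p-\prod_pB_p,\qquad
 \dim E_\Sigma(N,d)=\prod_{p\in\Sigma}(A_p-B_p)\prod_{p\notin\Sigma}A_p.
\]
The genus averages span the whole Eisenstein space $E(N,d)$ if and only if
every integer whose square divides $N$ is a divisor of $24$.
\end{theorem}

We turn to the second question. A \emph{relation} is a formal linear
combination $\sum c_i[f_i]$ of classes such that
$\sum c_i\theta_{f_i}=0$. Schiemann~\cite{Sch97} proved that there is no
relation with two terms, but longer relations abound. Call
$\sum c_i[L_i]$ a \emph{dissection} if the $L_i$ are integral lattices in
one rational quadratic space and their characteristic functions satisfy
$\sum c_i\one_{L_i}=0$. For example, the three sublattices of index $2$
in the hexagonal lattice give
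\[
 \theta_{x^2+xy+y^2+cz^2}+2\theta_{4x^2+4xy+4y^2+cz^2}=3\theta_{x^2+3y^2+cz^2}.
\]
See \cite{SH23,CZZ26} for recent work on identities of this kind. A second
source consists of the relations among the sums $\sum[f]/|\Aut(f)|$ taken
over spinor genera, whose coefficients are given by local formulas. Call a
relation \emph{elementary} if it is a sum of relations of these two kinds.

\begin{theorem}\label{the:rel}
The space of relations among the classes in $\mathcal Q(N,d)$, taken
modulo the elementary relations, is isomorphic to
$\bigoplus_FS_F(N,d)$, where $F$ runs over the newforms for which $L(F,s)$
vanishes to positive even order at $s=1$. It is spanned by Hecke
eigenvectors attached to these newforms.
\end{theorem}

\begin{remark}
Thus a newform of positive even analytic rank produces both missing cusp
forms and the same number of relations that have no proof by dissection.
A newform of odd analytic rank produces only missing cusp forms.
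\end{remark}

\begin{cor}\label{cor:finite}
There are only finitely many pairs $(N,d)$ for which $\Theta(N,d)$
contains every cusp form in $M_{3/2}(N,\chi_d)$. They include all pairs
with $N\leq112$, and for each of them the prime factors of $N$ are at most
$71$.
\end{cor}

The paper is arranged as follows. Section~\ref{sec:descent} proves a local
descent theorem, which replaces arbitrary Schwartz functions by lattices
of the correct level. Section~\ref{sec:const} studies constant terms, and
Section~\ref{sec:lifts} studies theta lifts from quaternion algebras. The
results above are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:ex} contains three examples.

\section{Lattices and descent of the level}\label{sec:descent}

\subsection{Basics}
Let $(V,Q)$ be a nondegenerate ternary quadratic space over $\Q_p$, with
bilinear form $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. Its discriminant is
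the square class of $d_f$ for any form $f$ on $V$. We assume that this is
the class of $d$. A lattice $L\subset V$ is integral if $Q(L)\subset\Z_p$.
Its level divides $p^n$ if and only if $Q(L^\#)\subset p^{-n}\Z_p$, where
$L^\#$ is the dual lattice.

Let $\A$ be the ring of finite adeles of $\Q$. Let $\psi$ be the character
of $\A/\widehat\Z$ with $\psi(x)=e^{-2\pi ix}$ for $x\in\Q$. On the space
$\Sch(V)$ of Schwartz functions we use the self-dual Fourier transform for
$\psi(\langle x,y\rangle)$, so that
$\widehat{\one_L}=\operatorname{vol}(L)\one_{L^\#}$.

\begin{definition}
Let $\Sch_n(V)$ be the space of all $\varphi\in\Sch(V)$ such that
\[
 \varphi(ux)=\varphi(x)\ \ (u\in\Z_p^\times),\qquad
 Q(\supp\varphi)\subset\Z_p,\qquad
 Q(\supp\widehat\varphi)\subset p^{-n}\Z_p.
\]
\end{definition}

\begin{lemma}\label{lem:cyclic}
A function $\varphi\in\Sch(V)$ that satisfies the first two conditions is
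a linear combination of characteristic functions of integral lattices.
\end{lemma}

\begin{proof}
Choose an integral lattice $\Lambda$ so small that $\varphi$ is
$\Lambda$-periodic and supported in $\Lambda^\#$. Then $\varphi$ is a
combination of characteristic functions of sets $\Z_p^\times x+\Lambda$
with $x\in\supp\varphi$. Such a set is either $\Lambda$ or the complement
of $p\Z_px+\Lambda$ in $\Z_px+\Lambda$. All these lattices are integral.
\end{proof}

\subsection{The descent}

\begin{prop}\label{prop:descent}
Let $p$ be any prime and let $n\geq v_p(4d)$. Then $\Sch_n(V)$ is spanned
by the characteristic functions of the integral lattices in $V$ of level
dividing $p^n$.
\end{prop}

The idea of lowering the level one step at a time comes from
\cite{BFS99}. The operator used below is their trace operator, seen
through the Fourier transform. The case $n=0$ goes back to
Howe~\cite{How79}. We give a direct proof that covers all primes.

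\begin{proof}
These characteristic functions clearly lie in $\Sch_n(V)$. Let
$\varphi\in\Sch_n(V)$. By Lemma~\ref{lem:cyclic} we can write
$\varphi=\sum c_L\one_L$, where the $L$ are integral of level dividing
some $p^m$. Suppose that $m>n$. We show that $m$ can be replaced by $m-1$.

\smallskip\noindent\emph{Case 1: $m\geq2$.}
Let $Y=\{y\in V:Q(y)\in p^{1-m}\Z_p\}$. Then
$\widehat\varphi=\one_Y\widehat\varphi$. Hence it suffices to write each
$\one_{L^\#\cap Y}$ as a combination of functions $\one_M$, where
$M\subset Y$ is a lattice whose dual is integral.

Take a Jordan splitting of $L$. For odd $p$ the blocks are $p^aux^2$, of
level $p^a$. For $p=2$ they are $2^aux^2$, of level $2^{a+2}$, together
with $2^bxy$ and $2^b(x^2+xy+y^2)$, of level $2^b$. Here $u$ is a unit.
Write $L=L_0\perp L_1$, where $L_1$ is the sum of the blocks of level
exactly $p^m$. We define an integral lattice $L'$ with
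$L\subset L'\subset p^{-1}L$.

For odd $p$, put $L'=L_0\perp p^{-1}L_1$. It is integral because $m\geq2$.

For $p=2$, let $e_1,\dots,e_k$ generate the unary blocks of $L_1$, so that
$Q(e_i)=2^{m-2}u_i$. Let $L'$ be generated by $L$, by one half of the
binary block of $L_1$ if there is one, and by
$e=\frac12(e_1+\dots+e_k)$. Since $m>n\geq2$, the halved binary block is
integral and $\langle e,e_i\rangle=2^{m-2}u_i\in\Z_2$. It remains to check
that
\[
 Q(e)=2^{m-4}(u_1+\dots+u_k)\in\Z_2.
\]
This is clear if $m\geq4$. If $m=3$, then $n=2$, so $d$ is odd. In this
case every unary block of $L$ has $a\in\{0,1\}$, and $k$ of them have
$a=1$. The valuation of the discriminant of $L$ is congruent to $k$ modulo
$2$. Thus $k$ is even, and again $Q(e)\in\Z_2$.

Put $R=(L')^\#$, so that $pL^\#\subset R\subset L^\#$. We claim that the
quadratic form $p^mQ\bmod p$ on $L^\#/pL^\#$ factors through $L^\#/R$. It
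vanishes on $L_0^\#$, which proves the claim for odd $p$. For $p=2$ it
equals $y_1+\dots+y_k+Q_1(y')$ in the dual coordinates, where $Q_1$ is the
reduction of the binary block. Moreover $R$ is defined by
$y_1+\dots+y_k\equiv0$ and $y'\equiv0\pmod2$. This proves the claim.

It follows that $(L^\#\cap Y)/R$ is the union of $0$ and some lines in the
$\mathbb F_p$-space $L^\#/R$. So $\one_{L^\#\cap Y}$ is a combination of
functions $\one_M$ for lattices $M$ with $R\subset M\subset Y$. Each
$M^\#$ is contained in $L'$ and is therefore integral.

\smallskip\noindent\emph{Case 2: $m=1$.}
Here $n=0$, $p$ is odd and $p\nmid d$. Let $\Gamma$ be the group of
unitary operators on $L^2(V)$ generated by the scalings by units, the
multiplications by $\psi(bQ)$ with $b\in\Z_p$, and the conjugates of these
multiplications by the Fourier transform. Its fixed Schwartz functions
form $\Sch_0(V)$. Let $P$ be the orthogonal projection onto
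$L^2(V)^\Gamma$. Then $\varphi=\sum c_LP\one_L$.

If $L$ is unimodular, then $P\one_L=\one_L$. Otherwise $L^\#/L$ is a
nondegenerate quadratic plane over $\mathbb F_p$, since the discriminant
has even valuation. The space of functions on $L^\#/L$ is stable under
$\Gamma$, so it contains $P\one_L$. As $P\one_L\in\Sch_0(V)$, it is a
combination of $\one_L$ and the functions $\one_{L'}$, where $L'/L$ runs
over the isotropic lines. Each $L'$ is unimodular, so
$\one_{L'}\in\Sch_0(V)$, whereas $\one_L\notin\Sch_0(V)$. The coefficient
of $\one_L$ is therefore zero.
\end{proof}

\section{The Weil representation and constant terms}\label{sec:const}

\subsection{Basics}\label{sec:weil}
We use the standard passage from classical to adelic forms; see
\cite{Wal81}. Let $\mathcal M$ be the space of holomorphic modular forms
of weight $3/2$ for all congruence subgroups. It is a smooth genuine
representation of the metaplectic cover $\widetilde G$ of $\SL_2(\A)$. We
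write $\widetilde G_p$ for the local cover. Let $n(b)$ and $n^-(c)$ be the
canonical lifts of the upper and lower unipotent matrices. Let $m_a$ denote
a lift of $\operatorname{diag}(a,a^{-1})$, and fix a lift $w$ of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

For a ternary space $V$ of discriminant $d$, the Weil
representation~\cite{Wei64} satisfies, both locally and adelically,
\begin{equation}\label{eq:weil}
\begin{gathered}
 \omega(n(b))\varphi(x)=\psi(bQ(x))\varphi(x),\qquad
 \omega(m_a)\varphi(x)=\xi_d(m_a)|a|^{3/2}\varphi(ax),\\
 (\omega(n^-(c))\varphi)^\wedge(y)=\psi(-cQ(y))\widehat\varphi(y).
\end{gathered}
\end{equation}
Also, $\omega(w)\varphi(0)$ is a nonzero constant times $\int\varphi$.
Here $\xi_d$ is a genuine character that depends only on the discriminant.
The same formulas hold for a unary form $ty^2$, with
$\xi_{-t}(m_a)|a|^{1/2}$ in place of $\xi_d(m_a)|a|^{3/2}$. One has
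\begin{equation}\label{eq:xi}
 \xi_d\,\xi_{-d}=1,\qquad \xi_{-t}(m_a)=\xi_d(m_a)\prod_p(a_p,-td)_p.
\end{equation}
If $V$ is a positive definite rational space, then
\[
 \Sch(V(\A))\longrightarrow\mathcal M,\qquad
 \varphi\longmapsto\theta_\varphi=\sum_{x\in V}\varphi(x)q^{Q(x)},
\]
is $\widetilde G$-equivariant. For a lattice $L\subset V$ we write
$\one_L$ for the characteristic function of $L\otimes\widehat\Z$.

Let $K(N)\subset\widetilde G$ be the inverse image of the closure of
$\Gamma_0(N)$. It is generated by $n(\widehat\Z)$, $n^-(N\widehat\Z)$ and
the $m_u$ with $u\in\widehat\Z^\times$. The space $M_{3/2}(N,\chi_d)$ is
the eigenspace in $\mathcal M$ of a character $\kappa$ of $K(N)$. It
contains the theta series of $x^2+y^2+dz^2$, so \eqref{eq:weil} gives
\begin{equation}\label{eq:kappa}
 \kappa(n(b))=\kappa(n^-(c))=1,\qquad\kappa(m_u)=\xi_d(m_u).
\end{equation}
For a smooth representation $\sigma$ of $\widetilde G$, write $\sigma[N]$
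for its $\kappa$-eigenspace. For a representation of $\widetilde G_p$ and
$n\geq v_p(4d)$, define $\sigma[p^n]$ in the same way. These functors are
exact, because $K(N)$ is compact. By \eqref{eq:weil} and \eqref{eq:kappa}
we have $\Sch(V_p)[p^n]=\Sch_n(V_p)$. Applying
Proposition~\ref{prop:descent} at every prime, we obtain the following.

\begin{cor}\label{cor:global}
Let $V$ be a rational ternary space of discriminant $d$. Then
$\Sch(V(\A))[N]$ is spanned by the functions $\one_L$, where $L\subset V$
is integral of level dividing $N$.
\end{cor}

\subsection{Principal series}
For a quasi-character $\eta$ of $\Q_p^\times$, let $I_p(\eta)$ be the
space of smooth functions $\Phi$ on $\widetilde G_p$ with
\[
 \Phi(n(b)m_as)=\xi_d(m_a)\eta(a)|a|^{3/2}\Phi(s).
\]
Put $\beta(x)=\Phi(wn(x))$ and $\beta^-(c)=\Phi(n^-(c))$. For $x\neq0$, the
element $wn(x)$ equals $n(-1/x)m_{1/x}n^-(1/x)$ for a suitable lift
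$m_{1/x}$. Hence $I_p(\eta)$ is identified with the space of pairs
$(\beta,\beta^-)$ of locally constant functions on $\Q_p$ such that
\begin{equation}\label{eq:charts}
 \beta(x)=\tau(x)\eta(x)^{-1}\beta^-(1/x)\qquad(x\neq0),
\end{equation}
where $\tau$ is independent of $\eta$. The element $n(b)$ translates
$\beta$, and $n^-(c)$ translates $\beta^-$. For a unit $u$, the element
$m_u$ sends $\beta(x)$ to $\xi_d(m_u)\eta(u)^{-1}\beta(u^{-2}x)$.

For $\varphi\in\Sch(V_p)$, the function
$\Phi_\varphi(s)=\omega(s)\varphi(0)$ lies in $I_p(1)$. Up to nonzero
constants, its two charts are
\begin{equation}\label{eq:gauss}
 \int\varphi(v)\psi(xQ(v))\,dv\qquad\text{and}\qquad
 \int\widehat\varphi(v)\psi(-cQ(v))\,dv.
\end{equation}
Take for $V_p$ the sum of $-dy^2$ and a hyperbolic plane. Weil's formula
for the Fourier transform of $\psi(xQ)$ shows that $\tau(x)$ is a constant
multiple of $|x|^{-3/2}$ times the Weil index of $-dxy^2$. Write
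$-dx=p^ku$ with $u$ a unit. The evaluation of quadratic Gauss sums gives
\begin{equation}\label{eq:tau}
 \tau(x)=c_k\Bigl(\frac up\Bigr)^k\quad(p\neq2),\qquad
 \tau(x)=c_k\,(1+i^{-u})\Bigl(\frac2u\Bigr)^k\quad(p=2),
\end{equation}
where $c_k\neq0$ does not depend on $u$.

\begin{lemma}\label{lem:count}
Let $n=v_p(N)$.
\begin{enumerate}
\item If $\eta$ is unramified, then $\dim I_p(\eta)[p^n]=A_p$.
\item If $p^{\lfloor n/2\rfloor}\mid24$, then $I_p(\eta)[p^n]=0$ for every
ramified $\eta$.
\item If $p^{\lfloor n/2\rfloor}\nmid24$, then
$\sum\dim I_p(\eta)[p^n]\geq2$, where $\eta$ runs over one extension of
each nontrivial character of $\Z_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function $\Phi$ lies in $I_p(\eta)[p^n]$ if and only if $\beta$ is
$\Z_p$-periodic, $\beta^-$ is $p^n\Z_p$-periodic, and
$\beta(u^2x)=\eta(u)^{-1}\beta(x)$ for all units $u$. Put
$C_j=p^{-j}\Z_p^\times$. Let $W_j=1+p^j\Z_p$ for $j\geq1$ and
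$W_j=\Z_p^\times$ for $j\leq0$. The periodicity conditions say that
$\beta$ is constant on $\Z_p$, that $\beta^-$ is constant on $p^n\Z_p$,
and that
\begin{equation}\label{eq:shell}
 \text{on each }C_j,\quad\beta\text{ is $W_j$-invariant and }
 \beta\eta/\tau\text{ is $W_{n-j}$-invariant.}
\end{equation}

(1) For $n=0$ the dimension is $1$, by the Iwasawa decomposition. Let
$n\geq1$, and put $l=\min(j,n-j)$ and $l'=\max(j,n-j)$. By
\eqref{eq:tau}, the function $\tau$ is $W_{l'}$-invariant on $C_j$ except
in two cases, both with $p=2$. The first is $l'=1$, where $\tau$ is not
constant on $C_j$. The second is $l'=2$ with $j+v_2(d)$ odd, where
$\tau(5x)=-\tau(x)$. In both cases \eqref{eq:shell} forces $\beta=0$ on
$C_j$. Since $n\geq v_2(4d)$, these cases occur only for $0<j<n$.

In all other cases, the condition of index $l'$ in \eqref{eq:shell}
follows from the condition of index $l$. So the ranges $j\leq0$ and
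$j\geq n$ each contribute one dimension. Every nonexceptional $j$ with
$0<j<n$ contributes $[\Z_p^\times:W_l\Z_p^{\times2}]$. This index is $2$
for odd $p$, and it is $2^{\min(l,3)-1}$ for $p=2$. Summing over $j$ gives
\eqref{eq:AB}.

(2) Suppose that $\beta\neq0$ on $C_j$. Replacing $x$ by $u^2x$ multiplies
$\beta$ by $\eta(u)^{-1}$ and $\beta\eta/\tau$ by $\eta(u)$. By
\eqref{eq:shell}, $\eta(u)=1$ whenever $u^2\in W_{\min(j,n-j)}$. If
$p^{\lfloor n/2\rfloor}\mid24$, this applies to every unit $u$.

(3) Take $j=\lfloor n/2\rfloor$. There are at least two characters
$\lambda$ of $\Z_p^\times/W_j$ with $\lambda^2\neq1$. For each of them,
let $\beta(p^{-j}u)=\lambda(u)$, let $\beta=0$ outside $C_j$, and let
$\eta=\lambda^{-2}$ on units. All the conditions hold, since $\tau$ is
$W_j$-invariant.
\end{proof}

\subsection{Sections attached to ternary spaces}
Let $V^+$ and $V^-$ be the isotropic and the anisotropic ternary space of
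discriminant $d$ over $\Q_p$. Put
$I_p^\pm=\{\Phi_\varphi:\varphi\in\Sch(V^\pm)\}$. For
$\alpha\in\Sch(\Q_p)$, put $\Psi_\alpha(s)=\omega(s)\alpha(0)$, using the
Weil representation of $dy^2$. By \eqref{eq:xi} we may define, for
$\Phi\in I_p(1)$,
\begin{equation}\label{eq:pairing}
 \{\Phi,\alpha\}=\int_{\SL_2(\Z_p)}\Phi(s)\Psi_\alpha(s)\,ds
 =C\int_{\Q_p}\beta(x)\int_{\Q_p}\alpha(y)\psi(xdy^2)\,dy\,dx,
\end{equation}
with $C\neq0$. The second equality holds because $\Phi\Psi_\alpha$
transforms by the modulus character of the Borel subgroup.

The module structure in the next lemma is known; see
\cite[Section~7]{GI14}. We include a short proof, which also gives the
dimension.

\begin{lemma}\label{lem:sections}
We have $I_p^+=I_p(1)$, and $I_p^-$ is the space of all $\Phi$ with
$\{\Phi,\alpha\}=0$ for every $\alpha$. If $n=v_p(N)$, then
$\dim I_p^-[p^n]=A_p-B_p$.
\end{lemma}

\begin{proof}
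Let $I^\circ\subset I_p(1)$ be the hyperplane $\Phi(1)=0$. By
\eqref{eq:charts}, it consists of the $\Phi$ for which $\beta$ has compact
support. Write such a $\beta$ as $\int\delta(r)\psi(xr)\,dr$ with
$\delta\in\Sch(\Q_p)$. If $\Phi=\Phi_\varphi$ with $\varphi(0)=0$, then
\eqref{eq:gauss} shows that $\delta$ is, up to a constant, the integral of
$\varphi$ along the fibers of $Q$. Since $Q$ is a submersion on
$V^\pm\setminus\{0\}$, every $\delta$ supported in its image occurs. The
image is $\Q_p$ for $V^+$, and it is the complement of
$\{-dy^2:y\in\Q_p\}$ for $V^-$. Neither $I_p^+$ nor $I_p^-$ lies in
$I^\circ$. In particular $I_p^+=I_p(1)$.

Let $\mathcal N$ be the annihilator of all $\alpha$. For
$\Phi\in I^\circ$, Fourier inversion gives
$\{\Phi,\alpha\}=C\int\delta(-dy^2)\alpha(y)\,dy$. Hence
$\mathcal N\cap I^\circ\subset I_p^-$. For $\varphi\in\Sch(V^-)$, the
number $\{\Phi_\varphi,\alpha\}$ is a constant multiple of
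\[
 \lim_{k\to\infty}p^k\int_{Q(v)+dy^2\in p^k\Z_p}\varphi(v)\alpha(y)\,dv\,dy.
\]
The quaternary form $Q(v)+dy^2$ is anisotropic, so the region has measure
$O(p^{-2k})$ and the limit is zero. Thus $I_p^-\subset\mathcal N$. Since
$I_p^-\not\subset I^\circ$, we conclude that $I_p^-=\mathcal N$.

The formula for $\{\Phi,\alpha\}$ on $I^\circ$ also shows that the pairing
between $I_p(1)/I_p^-$ and the even functions $\alpha$ is nondegenerate.
So $(I_p(1)/I_p^-)[p^n]$ is dual to the $\kappa^{-1}$-eigenspace in
$\Sch(\Q_p)$. By \eqref{eq:weil} and \eqref{eq:xi}, this eigenspace has as
a basis the functions $\one_{p^j\Z_p}$ with $0\leq2j\leq n-v_p(4d)$. Its
dimension is $B_p$.
\end{proof}

\section{Theta lifts from quaternion algebras}\label{sec:lifts}

\subsection{Basics}
Let $\Sigma$ be a finite set of primes of odd cardinality, and let $D$ be
the definite quaternion algebra ramified at $\Sigma$. Let $V_\Sigma$ be
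the space of elements of trace zero in $D$, with $Q=d\cdot\nr$. Up to
isometry, this is the only positive definite ternary space of discriminant
$d$ that is anisotropic exactly at $\Sigma$. Put
$H=\SO(V_\Sigma)=D^\times/\Q^\times$. Let $\mathcal A_\Sigma$ be the space
of locally constant functions on the compact space $H(\Q)\backslash H(\A)$.

Call a finite set of primes \emph{admissible} for $F$ if the local
representation $\pi_{F,p}$ of $\operatorname{PGL}_2(\Q_p)$ is square
integrable at each of its members. By the Jacquet--Langlands
correspondence, $\mathcal A_\Sigma$ is the direct sum of the following
representations:
\begin{itemize}
\item the characters $\rho_e(h)=\prod_p(\nr h_p,e)_p$, for
$e\in\Q^\times/\Q^{\times2}$;
\item one irreducible representation $\pi_F^\Sigma$ for each $F$ such that
$\Sigma$ is admissible for $F$.
\end{itemize}
For $\varphi\in\Sch(V_\Sigma(\A))$ and $v\in\mathcal A_\Sigma$, put
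\[
 \theta(\varphi,v)=\int_{H(\Q)\backslash H(\A)}v(h)\,\theta_{h\varphi}\,dh,
 \qquad(h\varphi)(x)=\varphi(h^{-1}x).
\]
The integral is a finite sum. In particular, $\theta(\one_L,v)$ is a
combination of theta series in the genus of $L$, and every such
combination arises from some $v$.

\subsection{Waldspurger's theorems}
Let $\Sigma$ be admissible for $F$, of either parity. Put $V_p=V^-$ if
$p\in\Sigma$ and $V_p=V^+$ otherwise. Let $\pi_p$ be the representation of
$\SO(V_p)$ given by $\pi_{F,p}$ or by its Jacquet--Langlands transfer.
Define the space of coinvariants
\[
 \sigma_p(F,\Sigma)=(\Sch(V_p)\otimes\pi_p)_{\SO(V_p)}.
\]
It is a representation of $\widetilde G_p$. Let $\mathcal U\subset\mathcal M$
be the span of all unary theta series of weight $3/2$, and let
$\mathcal S$ be its orthogonal complement in the space of cusp forms.

\begin{theorem}[Waldspurger \cite{Wal80,Wal91}]\label{the:Wald}\leavevmode
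\begin{enumerate}
\item The representation $\sigma_p(F,\Sigma)$ is irreducible. The
involution $\varphi(x)\mapsto\varphi(-x)$ acts on it by $w_p(F)$ if
$p\notin\Sigma$, and by $-w_p(F)$ if $p\in\Sigma$. If $p\nmid N_F$, it is
isomorphic to $I_p(\eta)$ for some unramified $\eta$.
\item We have $\mathcal S=\bigoplus\sigma(F,\Sigma)$, where the sum is
over all $F$ and all admissible $\Sigma$ with
$(-1)^{|\Sigma|}=\prod_pw_p(F)$, and
$\sigma(F,\Sigma)\simeq\bigotimes'_p\sigma_p(F,\Sigma)$. On
$\sigma(F,\Sigma)[N]$ the operator $T(p^2)$ acts by $a_p(F)$ for
$p\nmid NN_F$.
\item Let $|\Sigma|$ be odd. The span of the series $\theta(\varphi,v)$
with $v\in\pi_F^\Sigma$ is $\sigma(F,\Sigma)$ if $L(F,1)\neq0$, and it is
zero otherwise.
\end{enumerate}
\end{theorem}

For (1), see also \cite[Theorems~1.4 and~8.1]{GS12} together with
\cite{GT16}; the irreducibility uses the fact that $\pi_p$ is tempered.
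For a modern statement of (2), see \cite[Section~1]{GI18}. The dependence
on $d$ amounts to a choice of additive character in these references.

\begin{lemma}\label{lem:SF}
If $\Sigma\neq\Sigma_F$, then
$\bigl(\bigotimes'_p\sigma_p(F,\Sigma)\bigr)[N]=0$. Hence
$S_F(N,d)=\sigma(F,\Sigma_F)[N]$ if $\Sigma_F$ is admissible for $F$, and
$S_F(N,d)=0$ otherwise. In the admissible case, $S_F(4dN_F^k,d)\neq0$ for
all large $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:weil} and \eqref{eq:kappa}, the involution in
Theorem~\ref{the:Wald}(1) acts trivially on a $\kappa$-eigenvector. This
proves the first assertion. The second follows from
Theorem~\ref{the:Wald}(2), because the eigenvalues of $T(p^2)$ on unary
theta series are $\pm(p+1)$.

Now let $\Sigma_F$ be admissible and put $\sigma=\sigma_p(F,\Sigma_F)$. If
$p\nmid N_F$, then $\sigma[p^n]\neq0$ for every $n\geq v_p(4d)$ by
Lemma~\ref{lem:count}(1). It remains to show that $\sigma[p^n]\neq0$ for
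large $n$ when $p\mid N_F$.

The operators $\nu(a)=\xi_d(m_a)^{-1}\sigma(m_a)$ define a smooth action
of $\Q_p^\times$, and $\nu(-1)=1$. Since $\sigma$ is genuine, there are
$r\neq0$ and a nonzero functional $\ell$ with
$\ell(n(b)v)=\psi(rb)\ell(v)$. Choose $v$ with $\ell(v)=1$, fixed by
$\nu(W_j)$ for some $j$. Replacing $v$ by $n(b)v$ multiplies the function
$a\mapsto\ell(\nu(a)v)$ by $\psi(ra^2b)$. After integrating against a
suitable Schwartz function of $b$, we may therefore assume that this
function is the characteristic function of $\pm W_j$. Then
$v'=\int_{\Z_p^\times}\nu(u)v\,du$ is nonzero. For large $k$, the vector
$\nu(p^{-k})v'$ is fixed by $n(\Z_p)$, and so it lies in $\sigma[p^n]$ for
large $n$.
\end{proof}

\subsection{Unary theta series}
For squarefree $t>0$, the map
$\alpha\mapsto\sum_{r\in\Q}\alpha(r)rq^{tr^2}$ embeds the odd part of the
Weil representation of $ty^2$ on $\Sch(\A)$ in $\mathcal M$. Let
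$\mathcal U_t$ be the image of the functions that are odd at the primes of
$\Sigma_t$ and even at all other primes. It is irreducible, because the
even and odd local Weil representations are irreducible. By \eqref{eq:xi}
and \eqref{eq:kappa}, a $\kappa$-eigenvector has parity $(-1,-td)_p$ at
each $p$. Hence $U_t(N,d)=\mathcal U_t[N]$.

\begin{prop}\label{prop:unary}
Let $|\Sigma|$ be odd and let $e$ be a nonsquare. The span of the series
$\theta(\varphi,\rho_e)$ with $\varphi\in\Sch(V_\Sigma(\A))[N]$ is
$U_t(N,d)$ if $e\in-td\,\Q^{\times2}$ for a squarefree $t>0$ with
$\Sigma_t=\Sigma$. In all other cases it is zero.
\end{prop}

\begin{proof}
By a theorem of Schulze-Pillot~\cite{SP84}, the average of the theta
series over a spinor genus differs from the average over the genus by an
element of $\mathcal U$. The series $\theta(\one_L,\rho_e)$ is a
combination of such differences. By Corollary~\ref{cor:global}, the span
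in question lies in $\mathcal U[N]=\bigoplus_tU_t(N,d)$.

Let $x\in V_\Sigma$ with $Q(x)\in t\,\Q^{\times2}$. Its stabilizer in $H$
is the torus $T$ attached to $\Q(x)\simeq\Q(\sqrt{-td})$. By Witt's
theorem, the coefficient of $q^{Q(x)}$ in $\theta(\varphi,\rho_e)$ is
\[
 \int_{T(\Q)\backslash H(\A)}\rho_e(h)\varphi(h^{-1}x)\,dh.
\]
It vanishes unless $\rho_e$ is trivial on $T(\A)$, that is, unless
$e\in-td\,\Q^{\times2}$. So we may assume that $e=-td$, and the span then
lies in $U_t(N,d)$. For $\varphi=\bigotimes\varphi_p$, the coefficient is
a positive multiple of $\prod_pJ_p$, where
\[
 J_p=\int_{T(\Q_p)\backslash H(\Q_p)}(\nr h,-td)_p\,\varphi_p(h^{-1}x)\,dh.
\]
Choose $j\in D^\times$ with $jx=-xj$. Then $D=(-td,j^2)$ and
$\nr j=-j^2$. Hence $(\nr j,-td)_p=1$ if and only if $p$ lies in both or
in neither of $\Sigma$ and $\Sigma_t$. If $\varphi_p$ is even, the
substitution $h\mapsto jh$ gives $J_p=(\nr j,-td)_pJ_p$. Thus the span is
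zero unless $\Sigma=\Sigma_t$.

Let $\Sigma=\Sigma_t$. Then $D=(-td,-1)$, so a vector $x$ as above exists.
Choose it in an integral lattice $\Lambda$ of discriminant $d_\Lambda$.
If $p\nmid2Q(x)d_\Lambda$, take $\varphi_p=\one_{\Lambda_p}$. The vectors
of norm $Q(x)$ in $\Lambda_p$ form one orbit under $\SO(\Lambda_p)$, and
$\rho_e$ is trivial on this group. So $J_p>0$. At the remaining primes,
let $\varphi_p$ be the characteristic function of
$\Z_p^\times(x+p^k\Lambda_p)$. For large $k$, its support meets the
quadric $Q=Q(x)$ only near $x$ and $-x$. The locally constant function
$h^{-1}x\mapsto(\nr h,-td)_p$ equals $1$ at both points. So again $J_p>0$.

The resulting $\varphi$ lies in $\Sch(V_\Sigma(\A))[N']$ for some $N'$,
and $\theta(\varphi,\rho_e)$ is a nonzero element of $\mathcal U_t$. By
irreducibility, the image of the equivariant map
$\theta(\,\cdot\,,\rho_e)$ contains $\mathcal U_t$. Taking
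$\kappa$-eigenspaces at level $N$ completes the proof.
\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{the:Eis}}
For $g\in\mathcal M$ and $s\in\widetilde G$, let $\Phi_g(s)$ be the
constant Fourier coefficient of $sg$. This defines an equivariant map
\[
 \mathcal M\longrightarrow\bigoplus_\eta I(\eta),\qquad
 I(\eta)={\bigotimes_p}'I_p(\eta_p),
\]
where $\eta$ runs over the characters of $\A^\times/\Q_{>0}$. Its kernel
is the space of cusp forms, and it sends $\theta_\varphi$ to
$\Phi_\varphi$. For $p\nmid N$, the operator $T(p^2)$ acts on $I(\eta)[N]$
by $p\,\eta_p(p)^{-1}+\eta_p(p)$. This equals $p+1$ only if
$\eta_p(p)=1$. Hence $E^0(N,d)$ consists of the $g\in E(N,d)$ with
$\Phi_g\in I(1)[N]$. By Lemma~\ref{lem:count}, with $n_p=v_p(N)$,
\[
 I(1)[N]=\bigotimes_{p\mid N}I_p(1)[p^{n_p}]
\]
has dimension $\prod_pA_p$.

The average over the genus of $L$ is an Eisenstein series by Siegel's
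theorem, and its constant term function is $\Phi_{\one_L}$. By
Corollary~\ref{cor:global} and Lemma~\ref{lem:sections}, the map
$g\mapsto\Phi_g$ therefore gives an isomorphism
\begin{equation}\label{eq:ESigma}
 E_\Sigma(N,d)\simeq\bigotimes_{p\in\Sigma}I_p^-[p^{n_p}]\otimes
 \bigotimes_{p\notin\Sigma}I_p(1)[p^{n_p}].
\end{equation}
This proves the formula for $\dim E_\Sigma(N,d)$ and the inclusion
$E_\Sigma(N,d)\subset E^0(N,d)$.

Let $g\in E^0(N,d)$ and $\alpha\in\Sch(\A)$. The product of $g$ with
$\sum_{r\in\Q}\alpha(r)q^{dr^2}$ is a holomorphic modular form of weight
$2$. Its trace to $\SL_2(\Z)$ vanishes, and the constant term of this
trace gives
\[
 \int_{\SL_2(\widehat\Z)}\Phi_g(s)\Psi_\alpha(s)\,ds=0.
\]
Take $\alpha_p=\one_{\Z_p}$ for $p\nmid N$, and let $\alpha_p$ be
arbitrary for $p\mid N$. By Lemma~\ref{lem:sections}, $\Phi_g$ lies in the
kernel of
\[
 \bigotimes_{p\mid N}I_p(1)[p^{n_p}]\longrightarrow
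 \bigotimes_{p\mid N}I_p(1)[p^{n_p}]/I_p^-[p^{n_p}].
\]
This kernel has dimension $\prod_pA_p-\prod_pB_p$, and it is the sum of
the spaces \eqref{eq:ESigma} for $\Sigma=\{p\}$ with $p\mid N$. This
proves the assertions about $E^0(N,d)$.

Suppose that every integer whose square divides $N$ is a divisor of $24$.
Then $I(\eta)[N]=0$ for all $\eta\neq1$ by Lemma~\ref{lem:count}(2), and
so $E(N,d)=E^0(N,d)$.

Otherwise $r^2\mid N$, where $r$ is $16$, $9$ or a prime greater than $3$.
Put $N_0=\operatorname{lcm}(4d,r^2)$, which divides $N$. It suffices to
show that $E(N_0,d)\neq E^0(N_0,d)$. By Serre duality, the only linear
conditions on the constant terms of a form of weight $3/2$ are those
imposed by forms of weight $1/2$; compare \cite{CO77}. Hence
\[
 \dim E(N_0,d)\geq\sum_\eta\dim I(\eta)[N_0]-\dim M_{1/2}(N_0,\chi_d).
\]
Form $A_p$ and $B_p$ at level $N_0$. By Lemma~\ref{lem:count}, the sum is
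at least $\prod_pA_p+2$. By \cite{SS77}, the space $M_{1/2}(N_0,\chi_d)$
has a basis indexed by the integers $t>0$ with $4c^2t\mid N_0$, where $c$
is the conductor of the character of $\Q(\sqrt{dt})$. Exactly
$\prod_pB_p$ of these have $c=1$. If $c>1$, then either $r=16$ and $c=8$,
or $r$ is prime and $c=r$. In both cases $t$ is squarefree and its square
class is determined, so there is at most one such $t$. Thus
\[
 \dim E(N_0,d)\geq\prod_pA_p-\prod_pB_p+1>\dim E^0(N_0,d).\qed
\]

\subsection{Proof of Theorems~\ref{the:span} and~\ref{the:Sigma}}
By Corollary~\ref{cor:global}, the space $\Theta_\Sigma(N,d)$ is spanned
by the series $\theta(\varphi,v)$ with $\varphi\in\Sch(V_\Sigma(\A))[N]$
and $v\in\mathcal A_\Sigma$. We let $v$ run through each summand of
$\mathcal A_\Sigma$.

The trivial character contributes $E_\Sigma(N,d)$. By
Proposition~\ref{prop:unary}, the other characters contribute the spaces
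$U_t(N,d)$ with $\Sigma_t=\Sigma$. By Theorem~\ref{the:Wald}(3) and the
exactness of $\sigma\mapsto\sigma[N]$, the summand $\pi_F^\Sigma$
contributes $\sigma(F,\Sigma)[N]$ if $L(F,1)\neq0$, and zero otherwise. By
Lemma~\ref{lem:SF}, the space $\sigma(F,\Sigma)[N]$ is $S_F(N,d)$ if
$\Sigma=\Sigma_F$, and zero otherwise. The same lemma shows that
$S_F(N,d)=0$ when $\Sigma_F$ is not admissible for $F$. The sum is direct
by \eqref{eq:decomp}. This proves Theorem~\ref{the:Sigma}.

Every $\Sigma_t$ has odd cardinality by Hilbert reciprocity. If
$L(F,1)\neq0$, then $F$ has root number $1$, so $|\Sigma_F|$ is odd as
well. Summing Theorem~\ref{the:Sigma} over $\Sigma$ and using
Theorem~\ref{the:Eis}, we obtain Theorem~\ref{the:span}. \qed

\subsection{Proof of Theorem~\ref{the:rel}}
Let $|\Sigma|$ be odd, and write $\Sch=\Sch(V_\Sigma(\A))$. Let
$X_\Sigma=\Sch_{H(\Q)}$ be the space of coinvariants. For a combination
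$\mathfrak r=\sum c_i[L_i]$ of classes of integral lattices in $V_\Sigma$,
let $\cl(\mathfrak r)\in X_\Sigma$ be the image of $\sum c_i\one_{L_i}$.
This is well defined, since $-1$ preserves every lattice.

We claim that $\cl(\mathfrak r)=0$ if and only if $\mathfrak r$ is a
dissection. One direction is clear. For the other, suppose that
\[
 \sum_ic_i\one_{L_i}=\sum_j(\varphi_j-\gamma_j\varphi_j),\qquad
 \varphi_j\in\Sch,\quad\gamma_j\in H(\Q).
\]
Average over $\widehat\Z^\times$ and multiply by the characteristic
function of $\{Q\in\widehat\Z\}$. These operations commute with $H(\Q)$
and fix the left side. By Lemma~\ref{lem:cyclic}, we may therefore assume
that each $\varphi_j$ is a combination of characteristic functions of
integral lattices. The displayed identity is then a dissection. Its formal
sum of classes is $\mathfrak r$, because $[\gamma L]=[L]$. This proves the
claim.

We have $\mathcal A_\Sigma=C_c^\infty(H(\A))_{H(\Q)}$. Hence the map
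$\varphi\otimes v\mapsto\int v(h)\,h\varphi\,dh$ induces an isomorphism
$(\Sch\otimes\mathcal A_\Sigma)_{H(\A)}\simeq X_\Sigma$. Consequently
\[
 X_\Sigma=\bigoplus_\pi X_\pi,\qquad X_\pi=(\Sch\otimes\pi)_{H(\A)},
\]
where $\pi$ runs over the summands of $\mathcal A_\Sigma$. For
$\pi=\pi_F^\Sigma$ we have $X_\pi\simeq\bigotimes'_p\sigma_p(F,\Sigma)$,
which is irreducible. Define
\[
 [L;v]=\int_{H(\Q)\backslash H(\A)}v(h)\,[hL]\,dh.
\]
This is a combination of classes in the genus of $L$, and its theta series
is $\theta(\one_L,v)$. If $v$ is a character, it is a combination of
spinor genus sums. If $v\in\pi_F^\Sigma$, it is a Hecke eigenvector
attached to $F$. By Corollary~\ref{cor:global}, the space $X_\pi[N]$ is
spanned by the elements $\cl[L;v]$ with $v\in\pi$ and $L$ of level
dividing $N$.

Call $\pi_F^\Sigma$ \emph{exceptional} if $\Sigma=\Sigma_F$ and
$L(F,1)=0$. Since $|\Sigma|$ is odd, $F$ then has root number $1$. Let
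$\mathcal R$ be the space of relations among the classes in
$\mathcal Q(N,d)$. The exceptional components of $\cl$, for all $\Sigma$,
define a map
\begin{equation}\label{eq:obstruction}
 \mathcal R\longrightarrow\bigoplus_{\pi\text{ exceptional}}X_\pi[N].
\end{equation}
By Lemma~\ref{lem:SF}, the target is isomorphic to the direct sum in the
theorem. If $v$ lies in an exceptional $\pi$, then $[L;v]$ is a relation
by Theorem~\ref{the:Wald}(3). So these Hecke eigenvectors span the target.
Elementary relations lie in the kernel of \eqref{eq:obstruction}.

Conversely, let $\mathfrak r$ lie in the kernel. Write
$\mathfrak r=\mathfrak r_0+\sum_{F,\Sigma}\mathfrak r_{F,\Sigma}$, where
$\mathfrak r_0$ is a combination of spinor genus sums and
$\mathfrak r_{F,\Sigma}$ is a sum of elements $[L;v]$ with
$v\in\pi_F^\Sigma$. All lattices here have level dividing $N$.

If $\Sigma\neq\Sigma_F$, then $\cl(\mathfrak r_{F,\Sigma})=0$ by
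Lemma~\ref{lem:SF}, so $\mathfrak r_{F,\Sigma}$ is a dissection. The theta
series of $\mathfrak r_0$ lies in $E(N,d)\oplus\bigoplus_tU_t(N,d)$, and
that of $\mathfrak r_{F,\Sigma_F}$ lies in $S_F(N,d)$. By
\eqref{eq:decomp}, each of these terms is a relation.

If $L(F,1)=0$, then $\cl(\mathfrak r_{F,\Sigma_F})=0$ by hypothesis. If
$L(F,1)\neq0$, then $\varphi\mapsto\theta_\varphi$ induces a nonzero map
on the irreducible representation $X_\pi$, where $\pi=\pi_F^{\Sigma_F}$.
This map is injective, so again $\cl(\mathfrak r_{F,\Sigma_F})=0$. Thus
every $\mathfrak r_{F,\Sigma}$ is a dissection, and $\mathfrak r$ is
elementary. \qed

\subsection{Proof of Corollary~\ref{cor:finite}}
By Theorem~\ref{the:span}, the space $\Theta(N,d)$ contains all cusp forms
if and only if $S_F(N,d)=0$ whenever $L(F,1)=0$.

If $S_F(N,d)\neq0$, then $N_F\mid N/2$; see \cite{Cip83}. For
$N\leq112$, the number $N/2$ is even and at most $56$. Every newform whose
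level divides such a number has $L(F,1)\neq0$, by the computation in the
proof of \cite[Theorem~3.1]{DEHMZ21}. So these pairs have the stated
property.

Suppose now that $(N,d)$ has the property. Let $p>71$ be a prime factor of
$N$. The curve $X_0^+(p)$ has positive genus~\cite{Ogg75}, so there is an
$F$ of level $p$ with root number $-1$. Put $d_0=\gcd(d,p)$. Kohnen's
isomorphism~\cite{Koh82} between the plus space of level $4p$ and
$S_2(\Gamma_0(p))$ gives a nonzero $g\in S_F(4p,d_0)$. Then
$g(dz/d_0)\in S_F(N,d)$, which is a contradiction.

Finally, let $p\leq71$. There is a newform $F$ of $p$-power level with
root number $-1$, because the numbers of newforms of level $p^c$ with the
two root numbers are asymptotically equal as
$c\to\infty$~\cite{Mar23}. For this $F$ we have $\Sigma_F=\emptyset$.
Lemma~\ref{lem:SF} gives a nonzero $g\in S_F(4p^k,1)$, where $k$ depends
only on $p$. Since $g(dz)\in S_F(4dp^k,d)$, we must have $4dp^k\nmid N$.
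Hence $v_p(N)\leq k+2$, and $N$ is bounded. \qed

\section{Examples}\label{sec:ex}

\subsection{A level at which every form is a theta series}
Take $N=36$ and $d=3$. Here $A_2=2$, $A_3=4$ and $B_2=B_3=1$. By
Theorem~\ref{the:Eis}, the genus averages span the Eisenstein space, which
has dimension $7$. There is no newform of level dividing $18$, and the
cusp forms are spanned by one unary theta series, with $t=1$. Since
$\Sigma_1=\{3\}$, it must come from forms that are anisotropic only at
$3$. Indeed, the two forms below lie in one genus, and comparing the
coefficients of $q$ gives
\[
 \theta_{x^2+xy+y^2+9z^2}-\theta_{x^2+3y^2+3yz+3z^2}
 =4\sum_{n\geq1}\Bigl(\frac{-3}{n}\Bigr)nq^{n^2}.
\]
Thus $\Theta(36,3)=M_{3/2}(36,\chi_3)$, and this space has dimension $8$.

\subsection{Missing Eisenstein series}
Take $N=100$ and $d=1$. Every cusp form lies in $\Theta(100,1)$ by
Corollary~\ref{cor:finite}. The genus averages span a space of dimension
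$2\cdot4-1\cdot2=6$. Since $5\nmid24$, this is a proper subspace of the
Eisenstein space. The missing series come from the two quartic characters
$\lambda$ modulo $5$ in Lemma~\ref{lem:count}(3), and $T(p^2)$ acts on
them by $\left(\frac5p\right)(p+1)$.

\subsection{Missing cusp forms and a nonelementary relation}
The newform $F$ of level $37$ with root number $-1$ has $S_F(148,1)\neq0$
by \cite{Koh82}. By Theorem~\ref{the:span}, no nonzero element of this
space is a combination of ternary theta series of any level.

The newform $F$ attached to the elliptic curve $y^2+y=x^3+x^2-2x$ has
level $389$ and analytic rank $2$. Again $S_F(1556,1)\neq0$. By
Theorem~\ref{the:rel} and its proof, there is a linear relation among the
theta series of a genus of level dividing $1556$, anisotropic only at
$389$, that does not follow from dissections and spinor genus identities.

\begin{thebibliography}{99}

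\bibitem{BFS99} S.~B\"ocherer, J.~Funke and R.~Schulze-Pillot, Trace
operator and theta series, \emph{J. Number Theory} 78 (1999), 119--139.

\bibitem{BS90} S.~B\"ocherer and R.~Schulze-Pillot, On a theorem of
Waldspurger and on Eisenstein series of Klingen type, \emph{Math. Ann.}
288 (1990), 361--388.

\bibitem{BS94} S.~B\"ocherer and R.~Schulze-Pillot, Vector valued theta
series and Waldspurger's theorem, \emph{Abh. Math. Sem. Univ. Hamburg} 64
(1994), 211--233.

\bibitem{CZZ26} R.~Chen, H.~Zhou and X.-J.~Zhu, Theta relations,
arXiv:2610.27959.

\bibitem{Cip83} B.~Cipra, On the Niwa--Shintani theta-kernel lifting of
modular forms, \emph{Nagoya Math. J.} 91 (1983), 49--117.

\bibitem{CO77} H.~Cohen and J.~Oesterl\'e, Dimensions des espaces de
formes modulaires, in \emph{Lecture Notes in Math.} 627, Springer, 1977,
69--78.

\bibitem{DEHMZ21} M.~Derickx, A.~Etropolski, M.~van Hoeij, J.~Morrow and
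D.~Zureick-Brown, Sporadic cubic torsion, \emph{Algebra Number Theory} 15
(2021), 1837--1864.

\bibitem{Eic73} M.~Eichler, The basis problem for modular forms and the
traces of the Hecke operators, in \emph{Lecture Notes in Math.} 320,
Springer, 1973, 75--151.

\bibitem{GI14} W.~T.~Gan and A.~Ichino, Formal degrees and local theta
correspondence, \emph{Invent. Math.} 195 (2014), 509--672.

\bibitem{GI18} W.~T.~Gan and A.~Ichino, The Shimura--Waldspurger
correspondence for $\mathrm{Mp}_{2n}$, \emph{Ann. of Math.} 188 (2018),
965--1016.

\bibitem{GS12} W.~T.~Gan and G.~Savin, Representations of metaplectic
groups I: epsilon dichotomy and local Langlands correspondence,
\emph{Compos. Math.} 148 (2012), 1655--1694.

\bibitem{GT16} W.~T.~Gan and S.~Takeda, A proof of the Howe duality
conjecture, \emph{J. Amer. Math. Soc.} 29 (2016), 473--493.

\bibitem{Gro87} B.~H.~Gross, Heights and the special values of $L$-series,
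in \emph{CMS Conf. Proc.} 7, Amer. Math. Soc., 1987, 115--187.

\bibitem{HPS89} H.~Hijikata, A.~Pizer and T.~Shemanske, The basis problem
for modular forms on $\Gamma_0(N)$, \emph{Mem. Amer. Math. Soc.} 82
(1989), no.~418.

\bibitem{How79} R.~Howe, $\theta$-series and invariant theory, in
\emph{Proc. Sympos. Pure Math.} 33, Part 1, Amer. Math. Soc., 1979,
275--285.

\bibitem{Koh82} W.~Kohnen, Newforms of half-integral weight, \emph{J.
Reine Angew. Math.} 333 (1982), 32--72.

\bibitem{Leh92} J.~L.~Lehman, Levels of positive definite ternary
quadratic forms, \emph{Math. Comp.} 58 (1992), 399--417.

\bibitem{Leh97} J.~L.~Lehman, Rational eigenvectors in spaces of ternary
forms, \emph{Math. Comp.} 66 (1997), 833--839.

\bibitem{LWZ26} Y.~Luo, T.~Wang and H.~Zhou, Ternary quadratic genera and
generalized Hurwitz class numbers via quaternion orders, arXiv:2611.12528.

\bibitem{Mar23} K.~Martin, Root number bias for newforms, \emph{Proc.
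Amer. Math. Soc.} 151 (2023), 3721--3736.

\bibitem{Ogg75} A.~Ogg, Automorphismes de courbes modulaires,
\emph{S\'em. Delange--Pisot--Poitou} 16 (1974/75), exp.~7.

\bibitem{PT07} A.~Pacetti and G.~Tornar\'ia, Shimura correspondence for
level $p^2$ and the central values of $L$-series, \emph{J. Number Theory}
124 (2007), 396--414; Part II, arXiv:1005.5135.

\bibitem{Pei82} T.-Y.~Pei, Eisenstein series of weight $3/2$. I,
\emph{Trans. Amer. Math. Soc.} 274 (1982), 573--606.

\bibitem{SH23} R.~Saha and J.~Hanke, On three-term linear relations for
theta series of positive-definite binary quadratic forms,
arXiv:2307.00747.

\bibitem{Sch97} A.~Schiemann, Ternary positive definite quadratic forms
are determined by their theta series, \emph{Math. Ann.} 308 (1997),
507--517.

\bibitem{SP84} R.~Schulze-Pillot, Thetareihen positiv definiter
quadratischer Formen, \emph{Invent. Math.} 75 (1984), 283--299.

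\bibitem{SP98} R.~Schulze-Pillot, Theta liftings---a comparison between
classical and representation theoretic results, \emph{RIMS
K\^oky\^uroku} 1052 (1998).

\bibitem{SS77} J.-P.~Serre and H.~M.~Stark, Modular forms of weight $1/2$,
in \emph{Lecture Notes in Math.} 627, Springer, 1977, 27--67.

\bibitem{Wal79} J.-L.~Waldspurger, Engendrement par des s\'eries th\^eta
de certains espaces de formes modulaires, \emph{Invent. Math.} 50 (1979),
135--168.

\bibitem{Wal80} J.-L.~Waldspurger, Correspondance de Shimura, \emph{J.
Math. Pures Appl.} 59 (1980), 1--132.

\bibitem{Wal81} J.-L.~Waldspurger, Sur les coefficients de Fourier des
formes modulaires de poids demi-entier, \emph{J. Math. Pures Appl.} 60
(1981), 375--484.

\bibitem{Wal91} J.-L.~Waldspurger, Correspondances de Shimura et
quaternions, \emph{Forum Math.} 3 (1991), 219--307.

\bibitem{Wei64} A.~Weil, Sur certains groupes d'op\'erateurs unitaires,
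\emph{Acta Math.} 111 (1964), 143--211.

\end{thebibliography}

\end{document}
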